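\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\title{The Seifert form and the multiplicity of plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the integral Seifert form of a reduced plane curve singularity determines its multiplicity. This answers the algebraic form of Zariski's multiplicity question in two variables. The statement does not follow from the topological invariance of the multiplicity, since Du Bois and Michel showed that the Seifert form does not determine the topological type.

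The multiplicity is recovered by an explicit rule from the Lefschetz numbers of the monodromy, a trigonometric sum over the spectrum, and a sum of twist coefficients. For germs with at most two branches we prove that the spectrum alone is enough.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In \cite{Z} Zariski asked whether the embedded topological type of a hypersurface singularity determines its multiplicity. For isolated singularities in at least four variables, the isotopy class of the oriented link is equivalent to the isomorphism class of the integral Seifert form, by Durfee \cite{D} and Kato \cite{Kato}. This leads to an algebraic form of the question, which makes sense in every dimension:
\begin{center}
\emph{Does the Seifert form determine the multiplicity?}
\end{center}

For plane curves the topological question has a classical positive answer. The algebraic one asks for more, because Du Bois and Michel \cite{DM} constructed germs with isomorphic Seifert forms and different topological types. The following partial results are known. The characteristic polynomial of an irreducible germ determines its topological type, see \cite{Le}. Schrauwen, Steenbrink and Stevens \cite{SSS} proved that the real Seifert form is equivalent to the spectral pairs. Kaenders \cite{Kae} recovered the intersection multiplicities of the branches from the integral form. Finally, A'Campo's formula \cite{AC} detects the multiplicity unless the germ has exactly two tangent lines. To the best of our knowledge, the general case was open.

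In this article we answer the question positively for all reduced plane curve germs. The difficulty lies in the case of two tangent lines. Then the first exceptional curve, which carries the multiplicity, lies inside a chain of the resolution graph and does not contribute to the characteristic polynomial. We introduce a numerical invariant of the Seifert form, depending on an integer $k$. It is less than $2$ when $k$ is smaller than the multiplicity, and in the case of two tangent lines it is at least $2$ when $k$ equals the multiplicity.

Section \ref{s:inv} shows that the ingredients of this invariant are determined by the Seifert form. In section \ref{s:int} we write them as averages over the resolution graph, and section \ref{s:proof} contains the two estimates. The last section treats the stronger question whether the spectrum determines the multiplicity. We settle it for at most two branches, but not in general.

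\subsection{Notations and the Lefschetz numbers}
Let $f:(\C^2,0)\to(\C,0)$ be a reduced germ of multiplicity $m=m(f)$. Let $F$ be its Milnor fiber, $H=H_1(F,\Z)$, and let $L$ be the Seifert form on $H$. The germ is smooth exactly when $H=0$, so we assume $m\geq2$. We identify $H_1(F,\partial F;\Z)$ with $H^*={\rm Hom}(H,\Z)$ by the intersection pairing. The pair $(H,L)$ determines the monodromy $h:H\to H$ and the variation ${\rm var}:H^*\to H$, see \cite[\S 2]{AGV}.

We resolve $f$ by blowing up the origin, and then only those points where the total transform fails to have normal crossings. All the centers lie on the strict transform. Let $\Gamma$ be the dual tree of the total transform. Its vertices are the exceptional curves $E_v$ and the \emph{arrowheads}, which represent the branches. Write $N_v$ for the vanishing order of $f$ along $v$, and $b_v$ for that of a generic linear form. An arrowhead has $(N_v,b_v)=(1,0)$. The first exceptional curve is the \emph{root} $o$, and $(N_o,b_o)=(m,1)$. Every other exceptional vertex has $N_v>m$.

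Let $\nu$ be the number of distinct tangent lines of $f$. The root has degree $\nu$, and each component of $\Gamma-o$ contains an arrowhead. For an exceptional vertex $v$ put $w_v=-E_v^2$. Then
\begin{equation}\label{eq:rel}
\sum_{u\sim v}N_u=w_vN_v,\qquad \sum_{u\sim v}b_u=w_vb_v-[v=o].
\end{equation}
Here $[P]$ is $1$ if $P$ holds and $0$ otherwise. For an edge $e=uv$ we set $d_e=\gcd(N_u,N_v)$.

By \cite{AC}, the Lefschetz number $\Lambda(k)=1-{\rm tr}\,h^k$ is the sum of $N_v(2-\deg v)$ over the exceptional vertices with $N_v\mid k$. Hence
\begin{equation}\label{eq:AC}
\Lambda(k)=0\ \ \mbox{for }1\leq k<m,\qquad \Lambda(m)=m(2-\nu).
\end{equation}
For $\nu=2$ these numbers do not suffice.

\begin{example}\label{ex:alex}
Consider
\[f=(x^2-y^{25})(y^3-x^7),\qquad g=x\big((y^3-x^4)^2-x^7y\big).\]
Each germ has two transversal branches with intersection multiplicity $6$. In both graphs the vertices of degree three have $N_v=27,\,56$, and the exceptional vertices of degree one have $N_v=9,\,28$. So the characteristic polynomials agree. However, $m(f)=5$ and $m(g)=7$.
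\end{example}

\subsection{The main results}
We normalize the spectrum to lie in $(0,2)$, and denote by $n(c)$ the multiplicity of $c$ as a spectral number. With $\mu$ the M\"obius function, define for $k\geq1$
\begin{equation}\label{eq:Psi}
S(k)=\sum_{0<c<1}n(c)\sin(2\pi kc),\qquad
\Psi(k)=-\frac{2\pi}{k}\sum_{r\mid k}\frac{\mu(r)}{r}\,S(k/r).
\end{equation}
Call an edge $e$ \emph{separating} if both components of $\Gamma-e$ contain an arrowhead, and set
\begin{equation}\label{eq:lambda}
\lambda(k)=\sum_{\substack{e=uv\ {\rm separating}\\ d_e\mid k}}\frac{d_e^2}{N_uN_v}.
\end{equation}

\begin{theorem}\label{thm:main}
The numbers $\Lambda(k)$, $\Psi(k)$ and $\lambda(k)$ depend only on the isomorphism class of $(H,L)$. The multiplicity of $f$ is the smallest integer $k\geq2$ such that
\[\Lambda(k)\neq0\qquad\mbox{or}\qquad 3\Psi(k)+8\lambda(k)\geq2.\]
In particular, reduced plane curve germs with isomorphic integral Seifert forms have the same multiplicity.
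\end{theorem}

Adding squares of new variables changes the Seifert form only by a sign which depends on their number \cite{Sak}. This gives the following consequence for singularities of corank at most two.

\begin{corollary}
Let $f,g$ be singular reduced plane curve germs. If the oriented links of $f+z_3^2+\dots+z_n^2$ and $g+z_3^2+\dots+z_n^2$ are isotopic in $S^{2n-1}$, then $m(f)=m(g)$.
\end{corollary}

For $n\geq4$ the hypothesis does not force $f$ and $g$ to be topologically equivalent, by \cite{D,DM}. Our second result uses only the spectrum.

\begin{theorem}\label{thm:sp}
Assume that $f$ and $g$ have the same spectrum and $m(f)<m(g)$. Then $f$ has exactly two tangent lines and at least three branches, and some proper nonempty union of its branches has multiplicity dividing $m(f)$.

In particular, the spectrum of a germ with at most two branches determines its multiplicity.
\end{theorem}

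\section{Two invariants of the Seifert form}\label{s:inv}

\subsection{The spectral sums}
The real Seifert form of a plane curve germ determines its spectrum (\cite{SSS}, see also \cite{N}). Hence it determines $\Psi$. To compute $\Psi$ we use the standard expression of the spectrum in terms of $\Gamma$ (\cite{St,SSS}). For $0<c<1$,
\begin{equation}\label{eq:spec}
n(c)=\sum_{v:\,cN_v\in\Z}\Big(-1+\sum_{u\sim v}\{cN_u\}\Big)+\#\{e:\ cd_e\in\Z\},
\end{equation}
where $\{\cdot\}$ is the fractional part.

Given $k$, a \emph{solution} on the edge $e=uv$ is a pair $(i,j)\in\Z^2$ with $iN_u+jN_v=k$. It is \emph{primitive} if $\gcd(i,j)=1$. Solutions exist exactly when $d_e\mid k$.

\begin{proposition}\label{prop:Psi}
For $2\leq k\leq m$ one has
\[\Psi(k)=[k=m]\,w_o+\sum_e\ \sum_{(i,j)}\frac1{ij},\]
where the inner sum runs over the primitive solutions on $e$ with $ij\neq0$.
\end{proposition}

\begin{proof}
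First let $k\geq1$ be arbitrary. The sawtooth function
\[((x))=\{x\}-\tfrac12[x\notin\Z]=-\frac1\pi\sum_{i\geq1}\frac{\sin 2\pi ix}{i}\]
is the odd part of $\{x\}$. The terms of \eqref{eq:spec} which are invariant under $c\mapsto1-c$ do not contribute to $S(k)$. Therefore
\[S(k)=\sum_v\sum_{u\sim v}\ \sum_{l=0}^{N_v-1}((lN_u/N_v))\sin(2\pi lk/N_v).\]
We may include the arrowheads among the $v$, since they contribute zero. Insert the Fourier series and use the orthogonality of the characters of $\Z/N_v$. The innermost sum becomes
\[-\frac{N_v}{2\pi}\sum_{\substack{i\neq0\\ iN_u\equiv k\ ({\rm mod}\ N_v)}}\frac1i,\]
summed symmetrically. Now add the two terms belonging to an edge $uv$. The truncations $|i|\leq RN_v$ and $|j|\leq RN_u$ of the set of solutions differ in a bounded number of terms, and these tend to zero as $R\to\infty$. Since $N_v/i+N_u/j=k/(ij)$, we obtain
\[-\frac{2\pi}kS(k)=\sum_{e=uv}\ \sum_{iN_u+jN_v=k}\omega_e(i,j),\]
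where
\[\omega_e(i,j)=\frac1{ij}\ \ (ij\neq0),\qquad
\omega_e(i,0)=\frac{N_v}{N_ui^2},\qquad \omega_e(0,j)=\frac{N_u}{N_vj^2}.\]
This series converges absolutely. The function $\omega_e$ is homogeneous of degree $-2$. By M\"obius inversion, $\Psi(k)$ is the same sum restricted to primitive solutions.

A primitive solution with $ij=0$ requires an endpoint of $e$ with $N=k$. For $2\leq k\leq m$ this happens only if $k=m$ and the endpoint is $o$. These solutions contribute $\sum_{v\sim o}N_v/m=w_o$.
\end{proof}

\subsection{The twist sums}
We recall the description of the geometric monodromy $\phi$ from \cite[\S13]{EN}, see also \cite{DM}. Each edge $e=uv$ corresponds to a torus $T_e$ in the link exterior. It meets $F$ in $d_e$ parallel oriented circles, which $\phi$ permutes cyclically. Let $\mathcal C$ be the set of all these circles, and put $t_\gamma=d_e/(N_uN_v)$ for $\gamma\subset T_e$. If $M$ is a common multiple of the $N_v$, then $\phi^M$ is isotopic, relative to $\partial F$, to the product of the $Mt_\gamma$-th powers of the right-handed Dehn twists about the circles $\gamma\in\mathcal C$.

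The variation of $\phi^M$ is $(1+h+\dots+h^{M-1})\circ{\rm var}$. By the Picard--Lefschetz formula, $(H,L)$ therefore determines the quadratic form
\begin{equation}\label{eq:Q}
Q(x)=\sum_{\gamma\in\mathcal C}t_\gamma\langle x,\gamma\rangle^2\qquad(x\in H^*).
\end{equation}
We need to recover the individual summands. The next lemma is a version of the Torelli theorem for graphs, cf. \cite{CV}. A uniqueness statement of the same kind is used in \cite{Kae}.

\begin{lemma}\label{lem:torelli}
For each nonzero $\xi\in H$, the form $Q$ determines the sum $t(\xi)$ of the $t_\gamma$ over the circles with homology class $\pm\xi$.
\end{lemma}

\begin{proof}
Take the dual graph of the decomposition of $F$ by $\mathcal C$, and identify all the vertices whose pieces meet $\partial F$. The map $x\mapsto(\langle x,\gamma\rangle)_\gamma$ sends $H^*$ to the group of integral circulations on this graph. It is onto, because each simple cycle lifts to a closed curve or a proper arc in $F$. If $\gamma$ is nonzero in $H$, then its edge lies on a simple cycle. So $\gamma$ has pairing $\pm1$ with some element of $H^*$, and its class is primitive.

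For $x\in H^*\otimes\R$ define
\[\|x\|=\inf\Big\{\sum_l p_lQ(x_l)\ :\ x=\sum_l p_lx_l,\ \ p_l\geq0,\ \ x_l\in H^*\Big\},\]
with finite sums. We claim that
\[\|x\|=\sum_\gamma t_\gamma|\langle x,\gamma\rangle|.\]
The inequality $\geq$ holds because $a^2\geq|a|$ for integers $a$. Conversely, the real circulation of $x$ is a nonnegative combination of simple cycles, each running in the direction of the circulation on all its edges. Lift these cycles to $H^*$. The remaining part of $x$ is a real combination of lattice vectors on which $Q$ vanishes. This decomposition gives equality.

Thus $Q$ determines the function $\sum t_\gamma|\langle x,\gamma\rangle|$. For primitive $\xi$, its gradient jumps by $2t(\xi)\xi$ across a generic point of the hyperplane $\xi^\perp$. For nonprimitive $\xi$ we have $t(\xi)=0$.
\end{proof}

\begin{lemma}\label{lem:circles}
If $e$ is separating, then the $d_e$ circles of $F\cap T_e$ are linearly independent in $H$. Otherwise each of them is zero in $H$.
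\end{lemma}

\begin{proof}
The torus $T_e$ cuts the link exterior into two connected pieces, both fibered over the circle. For such a piece $X$, the number of components of $F\cap X$ is the index of the image of $H_1(X)\to\Z$.

If the corresponding side of $\Gamma$ contains an arrowhead, then $X$ contains a meridian of the link. So $F\cap X$ is connected, and it meets $\partial F$. When this holds on both sides, each circle is crossed exactly once by a proper arc which misses the other circles of $T_e$. This proves the first statement.

If one side has no arrowhead, then its piece $X$ is a region of $S^3$ bounded by $T_e$. By Mayer--Vietoris, $H_1(T_e)\to H_1(X)$ is onto, so the index is $d_e$. The $d_e$ components of $F\cap X$ are permuted transitively by $\phi$. Hence each is bounded by exactly one of the circles.
\end{proof}

\begin{proposition}\label{prop:lambda}
The Seifert form determines $\lambda(k)$ for every $k\geq1$.
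\end{proposition}

\begin{proof}
By Lemma \ref{lem:circles}, a circle on $T_e$ has a nonzero class fixed by $h^k$ exactly when $e$ is separating and $d_e\mid k$. Hence $\lambda(k)$ is the sum of $t(\xi)$ over the pairs $\pm\xi\neq0$ with $h^k\xi=\xi$. Now apply Lemma \ref{lem:torelli}.
\end{proof}

\section{Reformulation as averages over the resolution graph}\label{s:int}

\subsection{A probability measure on $\Gamma$}
Fix $k$ with $2\leq k\leq m$. From now on we write edges as $e=uv$ with $u$ closer to the root, and we set
\[a_e=b_uN_v-b_vN_u,\qquad y_v=\frac{kb_v}{N_v}.\]
Then
\begin{equation}\label{eq:dy}
y_u-y_v=\frac{ka_e}{N_uN_v}.
\end{equation}
The following lemma makes explicit the well-known growth of the quotients $N_v/b_v$, cf. \cite{LMW}.

\begin{lemma}\label{lem:flow}
The integer $a_e$ is the sum of the multiplicities of the branches whose arrowheads lie beyond $e$.
\end{lemma}

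\begin{proof}
If $v$ is an arrowhead, then $a_e=b_u$, and this is the multiplicity of the branch. At an exceptional vertex $v\neq o$, the relations \eqref{eq:rel} give $\sum_{u\sim v}(b_vN_u-b_uN_v)=0$. So the value of $a$ on the incoming edge is the sum of its values on the outgoing edges.
\end{proof}

Call $e$ \emph{live} if $a_e>0$. Separating edges and edges at the root are live. Along any path away from the root, $y$ starts at $k/m\leq1$ and weakly decreases. It decreases strictly on live edges, and it vanishes exactly at the arrowheads. In particular $0<y_v<1$ for every exceptional $v\neq o$.

To a live edge we attach the interval $I_e=(y_v,y_u)$. For a family of functions $\psi_e$ on these intervals write
\[\int_\Gamma\psi=\sum_{e\ {\rm live}}\frac{a_e}{k}\int_{I_e}\psi_e(y)\,dy.\]
The intervals along the path from $o$ to an arrowhead partition $(0,k/m)$, up to endpoints. So Lemma \ref{lem:flow} gives
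\begin{equation}\label{eq:unif}
\int_\Gamma\psi=\frac mk\int_0^{k/m}\psi(y)\,dy\qquad\mbox{if $\psi_e=\psi$ for all $e$.}
\end{equation}
In particular the total mass is $1$.

\subsection{The solutions on an edge}
To a solution $(i,j)$ on $e=uv$ we associate the integer $b=ib_u+jb_v$. A direct computation gives
\begin{equation}\label{eq:by}
y_u-b=\frac{ja_e}{N_u},\qquad y_v-b=-\frac{ia_e}{N_v}.
\end{equation}
If $e$ is not live, this would give $b=y_v\in(0,1)$. Hence only live edges have solutions.

For a live edge let $B_e$ be the set of integers $b$ associated with primitive solutions, and put
\[s_e=a_e/d_e\in\Z_{>0},\qquad \varepsilon_e=[d_e\mid k]\,s_e^{-2}.\]

\begin{lemma}\label{lem:B}
Let $e$ be a live edge.
\begin{enumerate}
\item[(a)] If $d_e\nmid k$, then $B_e=\emptyset$. If $d_e\mid k$, then $(i,j)\mapsto b$ is a bijection from the set of all solutions onto a residue class modulo $s_e$.
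\item[(b)] If $\varepsilon_e=1$, then $\pm1\in B_e$.
\item[(c)] If $a_e<k$, then $0\notin B_e$.
\item[(d)] Every solution with $ij\neq0$ satisfies
\[\frac1{ij}=-\frac{a_e}k\int_{I_e}\frac{dy}{(y-b)^2}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consecutive solutions differ by $(N_v,-N_u)/d_e$, which changes $b$ by $s_e$. This gives (a). Part (b) follows, since $\gcd(i,j)$ divides $b$. A primitive solution with $b=0$ equals $\pm(-b_v,b_u)/\gcd(b_u,b_v)$, so $k=a_e/\gcd(b_u,b_v)\leq a_e$. This gives (c).

For (d), the interval $I_e\subset(0,1)$ contains no integer, and $b$ is not an endpoint by \eqref{eq:by}. So the integral equals $(y_u-y_v)/\big((y_u-b)(y_v-b)\big)$. Now use \eqref{eq:dy} and \eqref{eq:by}.
\end{proof}

\begin{proposition}\label{prop:int}
{\rm (a)} If $2\leq k<m$, then
\[\Psi(k)=-\int_\Gamma\ \sum_{b\in B_e}\frac1{(y-b)^2},\qquad \lambda(k)\leq\int_\Gamma\varepsilon.\]
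{\rm (b)} If $k=m$ and $\nu\geq2$, then $0\notin B_e$ for every live edge, and
\[\Psi(m)=1+\int_\Gamma\theta,\qquad\lambda(m)=\int_\Gamma\varepsilon,\]
where
\[\theta_e(y)=\frac{[1\notin B_e]}{(1-y)^2}-\sum_{b\in B_e\setminus\{1\}}\frac1{(y-b)^2}.\]
\end{proposition}

\begin{proof}
By \eqref{eq:dy}, a live edge has mass $a_e^2/(N_uN_v)$. So $\int_\Gamma\varepsilon$ is the sum \eqref{eq:lambda} extended over all live edges with $d_e\mid k$. If $\nu\geq2$, then every live edge is separating and has $a_e<m$. This proves the statements about $\lambda$ and about $0\notin B_e$. The formula for $\Psi(k)$ in (a) follows from Proposition \ref{prop:Psi} and Lemma \ref{lem:B}(d).

Let $k=m$. For an edge $e=ov$ we have $a_e=N_v(1-y_v)$. Therefore
\begin{align*}
w_o=\sum_{e=ov}\frac{N_v}m
&=\sum_{e=ov}\frac{a_e}m\Big(1+\int_0^{y_v}\frac{dy}{(1-y)^2}\Big)\\
&=1+\sum_{\substack{e\ {\rm live}\\ o\notin e}}\frac{a_e}m\int_{I_e}\frac{dy}{(1-y)^2},
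\end{align*}
where the last step uses Lemma \ref{lem:flow}. Substitute this into Proposition \ref{prop:Psi}. On an edge away from the root with $1\in B_e$, the last integral cancels the term of $b=1$. On an edge at the root, $1\in B_e$ comes from the solution $(1,0)$, which does not occur in the double sum. The remaining terms give $\int_\Gamma\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\subsection{The estimate below the multiplicity}

\begin{proposition}\label{prop:below}
If $2\leq k<m$, then $\Psi(k)<0$ and $3\Psi(k)+8\lambda(k)<2$.
\end{proposition}

\begin{proof}
An edge $uv$ ending in an arrowhead has the primitive solution $(1,k-N_u)$. So $B_e\neq\emptyset$ for this edge, and $\Psi(k)<0$ by Proposition \ref{prop:int}(a). Moreover,
\[\Psi(k)+\tfrac83\lambda(k)\leq\int_\Gamma\Big(\tfrac83\varepsilon_e-\sum_{b\in B_e}\frac1{(y-b)^2}\Big).\]
If $\varepsilon_e=1$, then the inner sum is at least $(1-y)^{-2}+(1+y)^{-2}>2$ by Lemma \ref{lem:B}(b). Otherwise $\varepsilon_e\leq1/4$. In both cases the integrand is at most $2/3$, with strict inequality if $B_e\neq\emptyset$. The claim follows, since the total mass is $1$.
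\end{proof}

\subsection{The estimate at the multiplicity}
We compare $\theta_e$ with the function
\[\sigma(t)=\sum_{n\in\Z\setminus\{0\}}\frac1{(t-2n)^2}.\]
It is even and convex on $[-1,1]$, hence increasing on $[0,1]$. One has
\begin{equation}\label{eq:sigma}
\sigma(0)=\frac{\pi^2}{12}>\frac23,\qquad\sigma(1)=\frac{\pi^2}4-1<2,\qquad
\int_0^1\sigma=\sum_{n\geq1}\frac2{4n^2-1}=1.
\end{equation}
For $s\geq2$ and $0\leq t\leq1$, monotonicity gives
\begin{equation}\label{eq:scale}
\sum_{n\neq0}\frac1{(t-sn)^2}=\frac4{s^2}\,\sigma(2t/s)\leq\frac4{s^2}\,\sigma(t).
\end{equation}
Note that $\sigma(1-y)$ is the sum of $(y-b)^{-2}$ over the odd integers $b\neq1$, while $\sigma(y)$ is the same sum over the even integers $b\neq0$.

\begin{lemma}\label{lem:point}
Let $k=m$ and $\nu\geq2$. For a live edge $e$ and $y\in I_e$ put $\rho_e(y)=\sigma(1-y)+\theta_e(y)$. Then
\begin{enumerate}
\item[(a)] $\rho_e\geq3/4$ if $1\notin B_e$;
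\item[(b)] $\rho_e\geq\frac23(1-4/s_e^2)$ if $1\in B_e$ and $s_e\geq2$;
\item[(c)] $\rho_e\geq-2$ if $1\in B_e$ and $s_e=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $0\notin B_e$.

(a) In this case
\[\rho_e(y)=\sum_{b\ {\rm odd}}\frac1{(y-b)^2}-\sum_{b\in B_e}\frac1{(y-b)^2}.\]
By Lemma \ref{lem:B}(a) and (b), the set $B_e$ contains no two consecutive integers. Map $B_e$ to the odd integers by fixing its odd elements and moving each even element one step towards $0$. This map is injective, and it does not increase the distance from $y$. Only $b=2$ can be mapped to $1$. Therefore
\[\rho_e(y)\geq\frac1{(1-y)^2}-\frac1{(2-y)^2}\geq\frac3{4(1-y)^2}\geq\frac34.\]

(b) Now $B_e\subset1+s_e\Z$. By \eqref{eq:scale} we get $\rho_e\geq(1-4/s_e^2)\,\sigma(1-y)$, and \eqref{eq:sigma} applies.

(c) The odd terms of $\theta_e$ are absorbed by $\sigma(1-y)$. Hence $\rho_e\geq-\sigma(y)\geq-2$.
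\end{proof}

\begin{proposition}\label{prop:at}
If $\nu\geq2$, then $3\Psi(m)+8\lambda(m)\geq2$.
\end{proposition}

\begin{proof}
By \eqref{eq:unif} and \eqref{eq:sigma} we have $\int_\Gamma\sigma(1-y)=1$. So Proposition \ref{prop:int}(b) gives
\begin{equation}\label{eq:rho}
\Psi(m)=\int_\Gamma\rho,\qquad\Psi(m)+\tfrac83\lambda(m)=\int_\Gamma\big(\rho+\tfrac83\varepsilon\big).
\end{equation}
In cases (b) and (c) of Lemma \ref{lem:point} the set $B_e$ is nonempty, so $\varepsilon_e=s_e^{-2}$. Thus $\rho_e+\frac83\varepsilon_e\geq\frac23$ in all three cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Seifert form determines $h$, hence $\Lambda$. It determines $\Psi$ and $\lambda$ by section \ref{s:inv}. For $2\leq k<m$ neither condition of the theorem holds, by \eqref{eq:AC} and Proposition \ref{prop:below}. For $k=m$ the first condition holds if $\nu\neq2$, by \eqref{eq:AC}. If $\nu=2$, the second one holds by Proposition \ref{prop:at}.
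\end{proof}

\begin{example}\label{ex:D6}
Let $f=x(y^2-x^4)$, so that $m=3$ and $\nu=2$. The spectral numbers in $(0,1)$ are $3/5$ and $4/5$. There are two exceptional curves, with $N_v=3$ and $N_v=5$. They carry one and two arrowheads respectively, so $\lambda(k)=\frac13+\frac1{15}+\frac25=\frac45$ for all $k$. The rounded values are:

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$k$ & $\Lambda(k)$ & $\Psi(k)$ & $3\Psi(k)+8\lambda(k)$\\ \hline
$2$ & $0$ & $-3.56$ & $-4.3$\\ \hline
$3$ & $0$ & $-0.31$ & $5.5$\\ \hline
\end{tabular}
\end{center}

\noindent Here $\Psi(m)<0$, so the sign of $\Psi$ alone does not always detect the multiplicity.
\end{example}

\section{Dependence of the multiplicity on the spectrum}

\subsection{Two cases when $\Psi(m)$ is nonnegative}
In this subsection $k=m$ and $\nu=2$.

\begin{lemma}\label{lem:nodiv}
If no proper nonempty union of branches has multiplicity dividing $m$, then $\Psi(m)\geq0$.
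\end{lemma}

\begin{proof}
In case (c) of Lemma \ref{lem:point} we would have $a_e=d_e\mid m$. This is excluded by Lemma \ref{lem:flow}. Hence $\rho\geq0$ everywhere, and \eqref{eq:rho} applies.
\end{proof}

\begin{lemma}\label{lem:two}
If $f$ consists of two transversal branches, then $\Psi(m)\geq0$.
\end{lemma}

\begin{proof}
The live edges form two paths starting at the root, and $a_e$ is constant on each of them. Consider one of these paths.

Suppose that its branch is singular, and let $v$ be the first vertex of degree three on the path. It is created by blowing up an intersection point of two exceptional curves, so $p=b_v\geq2$. Every later center for this branch lies only on $E_v$ and on curves created after it. By induction, $p$ divides the $b$-values of all these curves. Thus $B_e\subset p\Z\setminus\{0\}$ for the live edges beyond $v$. By \eqref{eq:scale}, these edges satisfy
\[\theta_e\geq(1-y)^{-2}-\sigma(y)\geq0.\]
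The last inequality holds because $|y-2n|\geq2|n|(1-y)$ and $\pi^2/12<1$.

Now consider the edges before $v$, or the whole path if the branch is smooth. The set $B_e$ consists of those $b$ for which $(m,b)$ is a primitive vector of the lattice spanned by the vectors $(N,b)$ of the two endpoints of $e$. By \eqref{eq:rel}, this lattice does not change at a vertex of degree two other than $o$. At the root it has the basis $(m,1),(a_e,0)$. Put $d=\gcd(m,a_e)$, $q=m/d$ and $s=a_e/d$. Since
\[(m,b)=b\,(m,1)+\frac{(1-b)q}{s}\,(a_e,0),\]
all these edges have
\[B_e=B(s):=\{b:\ b\equiv1\ ({\rm mod}\ s),\ \ \gcd(b,q)=1\}.\]

The second path has the same $q$, with $s$ replaced by $s'=q-s$. For $b\neq0,1$ we have $\int_0^1(y-b)^{-2}dy=1/(b(b-1))$. So Proposition \ref{prop:int}(b) gives
\[\Psi(m)\geq1-\frac{T(s)+T(s')}q,\qquad T(s)=s\sum_{b\in B(s)\setminus\{1\}}\frac1{b(b-1)}.\]
It remains to check that $T(s)+T(s')\leq q$. We have $T(1)\leq\sum_{b\neq0,1}1/(b(b-1))=2$. For $s\geq2$,
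\[T(s)\leq s\sum_{n\geq1}\frac2{s^2n^2-1}\leq\frac4s\sum_{n\geq1}\frac2{4n^2-1}\leq2.\]
This settles $q\geq4$. If $q=2$, then $s=s'=1$ and $B(1)$ is the set of odd integers, so $T(1)=1$. If $q=3$, then $\{s,s'\}=\{1,2\}$. We remove the multiples of $3$ using the identity $\sum_{n\geq1}2/(r^2n^2-1)=1-\frac\pi r\cot\frac\pi r$ for $r=3$ and $r=6$. The result is
\[T(1)=1+\frac\pi{3\sqrt3},\qquad T(2)=2-\frac\pi{3\sqrt3},\]
and the sum is $3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sp}}
The spectrum determines the characteristic polynomial, hence $\Lambda$, and it determines $\Psi$. Put $m=m(f)$. Since $m<m(g)$, formula \eqref{eq:AC} and Proposition \ref{prop:below}, applied to $g$, give $\Lambda(m)=0$ and $\Psi(m)<0$. By \eqref{eq:AC} for $f$, the germ $f$ has exactly two tangent lines. The other two properties follow from Lemmas \ref{lem:nodiv} and \ref{lem:two}. The last statement holds because the number of branches is $n(1)+1$, so it is the same for $f$ and $g$. \qed

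\begin{remark}
We do not know whether the spectrum determines the multiplicity of every plane curve germ. In the proof of Theorem \ref{thm:main} the integral structure enters only through $\lambda(m)$. This term compensates for the edges with $a_e=d_e\mid m$, which can make $\Psi(m)$ negative, as in Example \ref{ex:D6}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} A'Campo, N.: La fonction z\^eta d'une monodromie, \emph{Comment. Math. Helv.} \textbf{50} (1975), 233--248.

\bibitem{AGV} Arnold, V. I.; Gusein-Zade, S. M. and Varchenko, A. N.: \emph{Singularities of Differentiable Maps, Vol. II}, Birkh\"auser, 1988.

\bibitem{CV} Caporaso, L. and Viviani, F.: Torelli theorem for graphs and tropical curves, \emph{Duke Math. J.} \textbf{153} (2010), 129--171.

\bibitem{DM} Du Bois, Ph. and Michel, F.: The integral Seifert form does not determine the topology of plane curve germs, \emph{J. Algebraic Geom.} \textbf{3} (1994), 1--38.

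\bibitem{D} Durfee, A. H.: Fibered knots and algebraic singularities, \emph{Topology} \textbf{13} (1974), 47--59.

\bibitem{EN} Eisenbud, D. and Neumann, W.: \emph{Three-dimensional Link Theory and Invariants of Plane Curve Singularities}, Ann. of Math. Studies 110, Princeton University Press, 1985.

\bibitem{Kae} Kaenders, R.: The Seifert form of a plane curve singularity determines its intersection multiplicities, \emph{Indag. Math. (N.S.)} \textbf{7} (1996), 185--197.

\bibitem{Kato} Kato, M.: A classification of simple spinnable structures on a 1-connected Alexander manifold, \emph{J. Math. Soc. Japan} \textbf{26} (1974), 454--463.

\bibitem{Le} L\^e, D. T.: Sur les n\oe uds alg\'ebriques, \emph{Compositio Math.} \textbf{25} (1972), 281--321.

\bibitem{LMW} L\^e, D. T.; Michel, F. and Weber, C.: Sur le comportement des polaires associ\'ees aux germes de courbes planes, \emph{Compositio Math.} \textbf{72} (1989), 87--113.

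\bibitem{N} N\'emethi, A.: The real Seifert form and the spectral pairs of isolated hypersurface singularities, \emph{Compositio Math.} \textbf{98} (1995), 23--41.

\bibitem{Sak} Sakamoto, K.: The Seifert matrices of Milnor fiberings defined by holomorphic functions, \emph{J. Math. Soc. Japan} \textbf{26} (1974), 714--721.

\bibitem{SSS} Schrauwen, R.; Steenbrink, J. and Stevens, J.: Spectral pairs and the topology of curve singularities, \emph{Proc. Sympos. Pure Math.} \textbf{53} (1991), 305--328.

\bibitem{St} Steenbrink, J.: Mixed Hodge structure on the vanishing cohomology, in: \emph{Real and Complex Singularities (Oslo, 1976)}, Sijthoff and Noordhoff, 1977, 525--563.

\bibitem{Z} Zariski, O.: Some open questions in the theory of singularities, \emph{Bull. Amer. Math. Soc.} \textbf{77} (1971), 481--491.

\end{thebibliography}
\end{document}
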